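\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\IKP}{\mathsf{IKP}}
\newcommand{\IPC}{\mathbf{IPC}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[The Admissible Rules of IKP by Kripke Models]{The Admissible Rules of Intuitionistic Kripke-Platek Set Theory by Kripke Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carl, Galeotti and Passmann that intuitionistic Kripke-Platek set theory has the same propositional admissible rules as intuitionistic propositional logic. In place of transfinite realisability we use one construction: after passing to ultrapowers, finitely many Kripke models of the theory can be joined under a new root. The proof relies only on textbook facts.
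\end{abstract}

\maketitle

\section{Introduction}

A rule is \emph{admissible} for a theory if the theorems of the theory are closed under it. Intuitionistic propositional logic $\IPC$ has admissible rules that are not derivable, and one may ask whether a theory based on intuitionistic logic has precisely the same ones. Visser \cite{Visser} showed that Heyting arithmetic does. Iemhoff and Passmann \cite{IP21} raised the question for intuitionistic Kripke-Platek set theory $\IKP$, and Carl, Galeotti and Passmann \cite{CGP} answered it: \emph{a propositional rule is admissible for $\IKP$ if and only if it is admissible for $\IPC$.} We give an elementary proof of this theorem.

The proof in \cite{CGP} sets up realisability by ordinal Turing machines acting on codes of sets. It establishes soundness, and then glues realisability to provability in a theory with constants for the elements of $V_\kappa$, where $\kappa$ is inaccessible. This yields Visser's rules. Two further results complete the argument: de Jongh's theorem for $\IKP$ \cite{IP21,Passmann20}, and Iemhoff's theorem that Visser's rules form a basis for the admissible rules of $\IPC$ \cite{Iemhoff01,Iemhoff05}. Passmann \cite{PassmannCZF} treats $\mathsf{CZF}$ with a related kind of machine. The soundness theorems of \cite{CGP} are of independent interest; we neither use nor reprove them.

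The work closest to ours is that of Iemhoff and Passmann \cite{IP23}. They adapt to set theory Smory\'nski's \cite{Smorynski} method of adding a root to a Kripke model, and so determine the admissible rules of several theories with Replacement. For $\IKP$, which has Collection, they refer to \cite{CGP}. Collection is a real obstacle to the method. At the new root one chooses infinitely many witnesses, and persistence requires that a single set of each old model contain all of them. The axioms do not provide such a set, because the choice is made outside the model.

Our contribution is to remove this obstacle. We let each set have only countably many members at the new root, and we replace the old models by ultrapowers, in which any countably many elements belong to a common set. Collection then takes a few lines. The other ingredients adapt known ideas. The elements of the root are in the style of \cite{IP23} and of the slash for set theory \cite{Friedman,Myhill}. Proposition~\ref{prop:dejongh} follows Smory\'nski's argument, as does \cite{IP23}. Proposition~\ref{prop:transfer} is a counterpart of \cite[Lemma 4.1]{Visser}; we prove it directly, by extending a definable valuation step by step in the manner of Rybakov \cite{Rybakov}. As a result, neither de Jongh's theorem nor the basis theorem has to be quoted.

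Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:root} contains the construction, and Section~\ref{sec:rules} derives the theorem.

\section{Preliminaries}\label{sec:prelim}

We argue in $\mathsf{ZFC}$. Finite sets count as countable, and $\neg\phi$ abbreviates $\phi\to\bot$.

\subsection{Axioms and Rules}

The theory $\IKP$ \cite{Lubarsky} is axiomatised over intuitionistic logic with equality by the universal closures of the following formulas, where $y^+$ stands for $y\cup\{y\}$.
\begin{enumerate}[label=(\roman*),itemsep=3pt]
\item \emph{Extensionality}: $\forall z(z\in x\leftrightarrow z\in y)\to x=y$.
\item \emph{Empty Set, Pairing, Union, $\Delta_0$-Separation}: $\exists y\forall z(z\in y\leftrightarrow\theta(z))$, where $\theta(z)$ is, respectively,
\[
\bot,\qquad z=u\vee z=v,\qquad \exists w(w\in u\wedge z\in w),\qquad z\in u\wedge\phi(z)\quad(\phi\in\Delta_0).
\]
\item \emph{Set Induction}: $\forall x((\forall z\in x\,\phi(z))\to\phi(x))\to\forall x\,\phi(x)$, for every $\phi$.
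\item \emph{Infinity}: $\exists x(\emptyset\in x\wedge(\forall y\in x\ y^+\in x)\wedge\forall y\in x(y=\emptyset\vee\exists z\in x\ y=z^+))$.
\item \emph{$\Delta_0$-Collection}: $(\forall x\in u\,\exists y\,\phi)\to\exists v\,\forall x\in u\,\exists y\in v\,\phi$, for $\phi\in\Delta_0$.
\end{enumerate}
In \cite{CGP}, the premise of Collection is $\forall x\exists y\,\phi$. Our proof applies to either formulation.

\begin{definition}
Let $A$ and $B$ be propositional formulas. The rule $A/B$ is \emph{admissible for $\IKP$} if $\IKP\vdash A^\sigma$ implies $\IKP\vdash B^\sigma$ whenever $\sigma$ substitutes set-theoretic sentences for the propositional letters. Admissibility for $\IPC$ is defined likewise, with substitutions of propositional formulas.
\end{definition}

\subsection{Kripke Models}

A Kripke model for the language of set theory is a partial order with a non-empty domain and a membership relation at each node, together with commuting transition maps that preserve membership. Equality at each node is identity, and the transition maps need not be injective.

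By a \emph{model} we mean a rooted Kripke model of $\IKP$. We write $|M|$ for the domain at the root of $M$, and $M\Vdash\phi$ if the root forces $\phi$. Every node of a model generates a model.

We use the soundness and completeness of Kripke semantics, and the completeness of $\IPC$ for finite trees \cite[Chapter 2]{TvD}. In particular, for sentences $\delta$ and $\phi$, we have $\IKP\nvdash\delta\to\phi$ if and only if some model forces $\delta$ but not $\phi$.

\section{A New Root for Models of IKP}\label{sec:root}

\subsection{Covering Models}

\begin{definition}
A model $M$ is \emph{covering} if for every countable $X\subseteq|M|$ there is $c\in|M|$ such that $M\Vdash x\in c$ for all $x\in X$.
\end{definition}

\begin{lemma}\label{lem:cover}
For every model $M$ there is a covering model that forces the same sentences.
\end{lemma}

\begin{proof}
View $M$ as a classical structure with a sort of nodes and a sort of individuals, each individual being attached to its node. Being a rooted Kripke model is a first-order property of this structure, and forcing any given formula is a first-order definable relation. Let $N$ be the ultrapower of $M$ by a non-principal ultrafilter on $\omega$. By \L o\'s's theorem, $N$ is a model that forces the same sentences as $M$.

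Let $[f_0],[f_1],\dots\in|N|$, where $f_j\colon\omega\to|M|$. By Pairing and Union, there is $g(m)\in|M|$ with $M\Vdash f_j(m)\in g(m)$ for all $j\le m$. For each $j$, this holds for cofinitely many $m$, so $N\Vdash[f_j]\in[g]$.
\end{proof}

\subsection{The Construction}

Fix covering models $M_1,\dots,M_n$ on disjoint frames, and put $P=|M_1|\times\dots\times|M_n|$. A formula with parameters from $P$ \emph{holds above} if each $M_i$ forces it when the parameters are replaced by their $i$-th coordinates. We allow $n=0$, in which case $P$ is a singleton and every formula holds above. Arguing in each coordinate, we see:
\begin{enumerate}[label=(P\arabic*),itemsep=3pt]
\item The formulas that hold above include the axioms of $\IKP$ and are closed under intuitionistic consequence.
\item If $\exists x\,\phi(x)$ holds above, then so does $\phi(a)$ for some $a\in P$.
\item For each countable $X\subseteq P$ there is $c\in P$ such that $a\in c$ holds above for all $a\in X$.
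\end{enumerate}

An element of the new root will be a pair $x=(\bar x,E(x))$. Here $\bar x\in P$ is what $x$ becomes in the old models, and $E(x)$ is its set of members at the root.

\begin{definition}\label{def:root}
For $\alpha<\omega_1$, let $R_\alpha$ consist of the pairs $(a,X)$ such that $a\in P$, the set $X\subseteq\bigcup_{\beta<\alpha}R_\beta$ is countable, and $\bar x\in a$ holds above for all $x\in X$. Put $R=\bigcup_{\alpha<\omega_1}R_\alpha$.

The Kripke model $M$ is obtained by placing a new root $r$, with domain $R$, below $M_1,\dots,M_n$. We let $r\Vdash x\in y$ if and only if $x\in E(y)$. The transition map from $r$ to the root of $M_i$ sends $x$ to the $i$-th coordinate of $\bar x$.
\end{definition}

The condition on the pairs says exactly that the transition maps preserve membership. Since $\omega_1$ is regular, we have $(a,X)\in R$ whenever $a\in P$, the set $X\subseteq R$ is countable, and $\bar x\in a$ holds above for all $x\in X$.

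When we say that a formula with parameters $x\in R$ holds above, we read each $x$ as $\bar x$. By persistence, whatever $r$ forces holds above. The definition of forcing gives:
\begin{enumerate}[label=(F\arabic*),itemsep=3pt]
\item $r$ forces $\phi\to\psi$ iff this formula holds above and $r\Vdash\phi$ implies $r\Vdash\psi$.
\item $r$ forces $\forall x\,\phi(x)$ iff this formula holds above and $r\Vdash\phi(x)$ for all $x\in R$.
\item $r$ forces $\forall x\in u\,\phi(x)$ iff this formula holds above and $r\Vdash\phi(x)$ for all $x\in E(u)$.
\end{enumerate}

\subsection{Soundness}

\begin{theorem}\label{thm:root}
The Kripke model $M$ of Definition~\ref{def:root} is a covering model of $\IKP$.
\end{theorem}

\begin{proof}
If $X\subseteq R$ is countable, apply (P3) to $\{\bar x\mid x\in X\}$ to obtain $c$. Then $(c,X)\in R$ has every element of $X$ as a member. This is the covering property.

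All axioms hold above. By (F1) and (F2), it therefore suffices to fix parameters in $R$, assume that $r$ forces the premise of the axiom (if it has one), and show that $r$ forces the conclusion.

\emph{Extensionality.} Suppose that $r\Vdash\forall z(z\in x\leftrightarrow z\in y)$. Then $E(x)=E(y)$. By Extensionality in each $M_i$, also $\bar x=\bar y$. Hence $x=y$.

\emph{Empty Set, Pairing, Union, Separation.} By (P2), choose $a\in P$ such that $\forall z(z\in a\leftrightarrow\theta(z))$ holds above. Let $X=\{z\in R\mid r\Vdash\theta(z)\}$. In the four cases, $X$ is $\emptyset$, $\{u,v\}$, $\bigcup_{w\in E(u)}E(w)$, or a subset of $E(u)$, so it is countable. If $z\in X$, then $\theta(z)$ holds above, and hence so does $\bar z\in a$. Thus $y=(a,X)\in R$, and $r\Vdash\forall z(z\in y\leftrightarrow\theta(z))$ by (F1) and (F2).

\emph{Set Induction.} Suppose that $r$ forces the premise. Then $\forall x\,\phi(x)$ holds above. We show $r\Vdash\phi(x)$ for $x\in R_\alpha$ by induction on $\alpha$. The induction hypothesis gives $r\Vdash\phi(z)$ for all $z\in E(x)$. So $r\Vdash\forall z\in x\,\phi(z)$ by (F3), and the premise gives $r\Vdash\phi(x)$. Now apply (F2).

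\emph{Infinity.} By the axioms already verified, there are $u_0,u_1,\ldots\in R$ such that $r$ forces $u_0=\emptyset$ and $u_{m+1}=u_m^+$ for every $m$. Let $a\in P$ witness Infinity above. By induction on $m$, the formula $\bar u_m\in a$ holds above. Hence $x=(a,\{u_m\mid m<\omega\})\in R$. The three conjuncts of the axiom hold above for $x$, and $r$ forces them by (F3) and the choice of the $u_m$.

\emph{Collection.} Suppose that $r$ forces the premise, in either formulation. Then the conclusion holds above, so there is $b\in P$ such that $\forall x\in u\,\exists y\in b\,\phi(x,y)$ holds above. Moreover, for each $x\in E(u)$ we can choose $y_x\in R$ with $r\Vdash\phi(x,y_x)$. The set $Y=\{y_x\mid x\in E(u)\}$ is countable. By (P3), there is $c\in P$ such that $\bar y\in c$ holds above for all $y\in Y$. Take $d\in P$ such that $d=b\cup c$ holds above. Then $v=(d,Y)\in R$. The formula $\forall x\in u\,\exists y\in v\,\phi(x,y)$ holds above by the choice of $b$, and $r$ forces it by (F3) and the choice of the $y_x$.
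\end{proof}

\begin{corollary}\label{cor:ext}
For any models $M_1,\dots,M_n$, where $n\ge0$, there is a model $M$ such that, for all sentences $\phi$ and $\psi$:
\begin{enumerate}[label=(\alph*),itemsep=3pt]
\item if $M\Vdash\phi$, then every $M_i$ forces $\phi$;
\item if every $M_i$ forces $\phi\to\psi$ and $M\nVdash\phi$, then $M\Vdash\phi\to\psi$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:cover}, we may assume that the $M_i$ are covering. Apply Theorem~\ref{thm:root}. Then (a) is persistence and (b) follows from (F1).
\end{proof}

\section{Application: The Admissible Rules}\label{sec:rules}

\subsection{Visser's Rules and de Jongh's Theorem}

The first consequence is closure under Visser's rules. The case $n=0$ is the disjunction property.

\begin{corollary}\label{cor:visser}
Let $\delta$ be the sentence $\bigwedge_{i=1}^n(\phi_i\to\psi_i)$. If $\IKP\vdash\delta\to\phi_{n+1}\vee\phi_{n+2}$, then $\IKP\vdash\delta\to\phi_j$ for some $j\le n+2$.
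\end{corollary}

\begin{proof}
Otherwise, choose for each $j$ a model $M_j$ that forces $\delta$ but not $\phi_j$, and let $M$ be given by Corollary~\ref{cor:ext}. By (a), $M$ forces no $\phi_j$. By (b), it then forces $\delta$. So it forces $\phi_{n+1}\vee\phi_{n+2}$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:dejongh}
If $\IPC\nvdash B$, then $\IKP\nvdash B^\sigma$ for some substitution $\sigma$.
\end{proposition}

\begin{proof}
Take a propositional Kripke model on a finite tree $K$ whose root does not force $B$. By duplicating subtrees, we may assume that each node other than a leaf has at least two immediate successors. Write $L(k)$ for the set of leaves $\ell\ge k$. Then $L(k)\subseteq L(j)$ if and only if $k\ge j$.

Number the leaves $1,\dots,m$. At leaf $\ell$, place the classical structure $H(\aleph_\ell)$ of sets of hereditary cardinality less than $\aleph_\ell$. It satisfies $\mathsf{ZFC}$ without Power Set, including Collection, and it contains all of its countable subsets. So it is a covering model. Its infinite cardinals are $\aleph_0,\dots,\aleph_{\ell-1}$. Hence the sentence $\lambda_\ell$ stating that there are exactly $\ell$ infinite cardinals is true at leaf $\ell$ and at no other leaf.

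Applying Theorem~\ref{thm:root} repeatedly, from the leaves down, we obtain a model with frame $K$. A node $k$ forces $\neg\lambda_\ell$ if and only if $\ell\notin L(k)$. So $k$ forces $\gamma_j=\bigwedge_{\ell\notin L(j)}\neg\lambda_\ell$ if and only if $k\ge j$. Let $\sigma(p)$ be the disjunction of the $\gamma_j$ for which $j$ forces $p$ in the propositional model. Then $p$ and $\sigma(p)$ are forced at the same nodes. By induction, the same is true of $C$ and $C^\sigma$ for every formula $C$. So the root does not force $B^\sigma$.
\end{proof}

From Corollary~\ref{cor:visser} and Proposition~\ref{prop:dejongh}, one can finish as in \cite{CGP} by quoting Iemhoff's basis theorem. The next subsection gives a direct argument instead, which uses only Corollary~\ref{cor:ext}.

\subsection{From Set-Theoretic to Propositional Substitutions}

\begin{proposition}\label{prop:transfer}
If $\IKP\vdash A^\sigma$ and $\IKP\nvdash B^\sigma$, then there is a propositional substitution $\tau$ such that $\IPC\vdash A^\tau$ and $\IPC\nvdash B^\tau$.
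\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of subformulas of $A$ and $B$. The \emph{type} of a model $M$ is $\{C\in\Sigma\mid M\Vdash C^\sigma\}$. Let $S$ be the finite set of all types, ordered by inclusion. Every type contains $A$, and some type omits $B$. By Corollary~\ref{cor:ext}, for each $X\subseteq S$ there is a type $e(X)$ such that:
\begin{enumerate}[label=(\alph*),itemsep=3pt]
\item $e(X)\subseteq s$ for all $s\in X$;
\item if $(C\to D)\in\Sigma$ belongs to all $s\in X$ and $C\notin e(X)$, then $(C\to D)\in e(X)$.
\end{enumerate}

\emph{Labellings.} A \emph{labelling} of a partial order $W$ is a monotone map $f\colon W\to S$ such that, whenever $(C\to D)\in\Sigma\setminus f(w)$, there is a \emph{witness} $v\ge w$ with $C\in f(v)$ and $D\notin f(v)$. Under the valuation that makes $p$ true at $w$ when $p\in f(w)$, we have
\begin{equation}\label{eq:truth}
w\Vdash C\iff C\in f(w)\qquad\text{for all }C\in\Sigma.
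\end{equation}
This follows by induction on $C$. Types respect $\bot$, $\wedge$ and $\vee$, and for $\to$ one uses monotonicity, modus ponens and the witnesses.

The identity map on $S$ is a labelling, because a model that does not force $(C\to D)^\sigma$ has a node forcing $C^\sigma$ but not $D^\sigma$. So $S$ is a finite propositional Kripke model in which each $s$ forces exactly those formulas of $\Sigma$ that belong to $s$.

\emph{Definable sets.} From now on, formulas use only the letters in $\Sigma$. Let $U$ be the disjoint union of all finite propositional Kripke models, one from each isomorphism class. A formula is provable in $\IPC$ if and only if it is forced throughout $U$. Write $\|C\|$ for the set of nodes of $U$ that force $C$, and call the Boolean combinations of these sets \emph{definable}.

A definable set $Y$ is a finite union $\bigcup_i(\|C_i\|\setminus\|D_i\|)$, so the complement of its downward closure ${\downarrow}Y$ is $\|\bigwedge_i(C_i\to D_i)\|$. Hence ${\downarrow}Y$ is definable. Applying this to complements, we also see that every definable upward closed set is of the form $\|C\|$.

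We shall find a labelling of $U$ which has definable fibres and in which some label omits $B$. This suffices. Indeed, we can then choose $\tau(p)$ with $\|\tau(p)\|=\{w\mid p\in f(w)\}$. By \eqref{eq:truth}, $A^\tau$ is forced throughout $U$ and $B^\tau$ is not.

\emph{The first step.} For $w\in U$, put $t(w)=\{C\in\Sigma\mid w\Vdash C\}$. The set of $w$ such that $t(v)\in S$ for all $v\ge w$ is definable and upward closed. The restriction of $t$ to this set is a labelling with definable fibres. Its domain contains the copy of $S$ in $U$, so one of its labels omits $B$.

\emph{Extending the labelling.} Let $f$ be a labelling, with definable fibres, of an upward closed set $W\subsetneq U$. For $w\notin W$, let
\[
X_w=\{f(v)\mid v\in W,\ v\ge w\}.
\]
Choose $X$ minimal under inclusion among these sets, and give the label $e(X)$ to all nodes of $V=\{w\notin W\mid X_w=X\}$.

The set $V$ is definable, since $s\in X_w$ if and only if $w\in{\downarrow}f^{-1}(s)$. If $w\in V$ and $w\le v\notin W$, then $X_v\subseteq X$, and so $v\in V$ by minimality. Thus $W\cup V$ is upward closed, and the extended map is monotone by (a).

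To find witnesses, let $w\in V$ and $(C\to D)\in\Sigma\setminus e(X)$. Note that $D\notin e(X)$. If $C\in e(X)$, then $w$ is its own witness. If not, then (b) gives $v\in W$ with $v\ge w$ and $(C\to D)\notin f(v)$, and a witness for $v$ is a witness for $w$. So we have a labelling of $W\cup V$ with definable fibres.

Repeat this step as long as there are unlabelled nodes. After $X$ has been used, every node $w$ still unlabelled satisfies $X_w\not\subseteq X$, and later steps can only enlarge $X_w$. So no $X$ is used twice, and all of $U$ is labelled after at most $2^{|S|}$ steps.
\end{proof}

\begin{theorem}[Carl, Galeotti and Passmann \cite{CGP}]\label{thm:main}
A propositional rule is admissible for $\IKP$ if and only if it is admissible for $\IPC$.
\end{theorem}

\begin{proof}
If $A/B$ is not admissible for $\IKP$, then it is not admissible for $\IPC$, by Proposition~\ref{prop:transfer}. Conversely, suppose that $\IPC\vdash A^\tau$ and $\IPC\nvdash B^\tau$. Proposition~\ref{prop:dejongh} gives $\sigma$ with $\IKP\nvdash(B^\tau)^\sigma$, whereas $\IKP\vdash(A^\tau)^\sigma$ by logic alone. So $A/B$ is not admissible for $\IKP$.
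\end{proof}

\begin{remark}
The restriction to $\Delta_0$-formulas was never used. Hence Theorem~\ref{thm:main} remains true if Separation, Collection, or both are extended to all formulas.
\end{remark}

Power Set is beyond the construction as it stands, because every set has only countably many members at the new root.

\begin{question}
Can the construction be adapted to a theory that has both Collection and Power Set?
\end{question}

\end{document}
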